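# Remembering from Noise: A Path from Almost Any State to the Nearest Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hopfield model is said to return the memory most similar to its input, although its energy function has exponentially many spurious minima. Existing retrieval theorems require an input that already resembles a memory. We prove the statement for random inputs of every noise level, including pure noise. For $N$ neurons and $1\ll P\le N^{1/4}/(\ln N)^8$ random memories, the asynchronous zero-temperature dynamics ends exactly at the nearest memory or antimemory with probability tending to one. Spurious states therefore attract a vanishing fraction of the state space. Recall succeeds down to the initial overlap $\sqrt{2\ln P/N}$, below which every decoder fails. From a random state, it takes $(3/4+o(1))P/\ln P+O(\ln N)$ Monte Carlo steps.

## I. Introduction

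In 1982, Hopfield showed how a network of binary neurons can act as a content-addressable memory [1]. Caprioti, Haas, Vasconcelos and Girardi-Schappo [2] recently presented its two basic properties: updates never raise the energy, and a memory is stable up to a load of about $N/(2\ln N)$. They also say, informally, that the network settles on the most similar memory after $O(N)$ updates, and they leave the critical noise level as a numerical exercise.

Descent and stability do not determine which minimum is reached. McEliece *et al.* [3] and Burshtein [4] proved that any fixed fraction $p<1/2$ of random errors is corrected. Komlós and Paturi [5] proved correction of $0.024N$ arbitrary errors. These theorems allow nearly linear or linear loads, but the inputs they treat occupy an exponentially small part of the state space.

Elsewhere, the memories compete with mixture states, whose number grows at least exponentially in $P$ [6,7]. Viana and Coolen [8] computed basin volumes numerically for $P\le18$, using the flow equation for the overlaps [9]. We know of no theorem that identifies the destination of a typical state as $P$ grows.

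Here we show that the destination is the nearest memory. Our range of loads is smaller than in Refs. [3–5]. Within it, the required initial overlap falls from a constant to the information-theoretic limit.

The mechanism is a race in which the largest overlap grows fastest. Such races are known in independent component analysis [10] and dictionary learning [11,12]. The closest result is that of Bai, Jiang and Sun [12], whose sample size also scales as the fourth power of the dimension. Their data are Bernoulli–Gaussian, and their averaged objective has no spurious minima. Binary patterns have arithmetic resonances that can trap the dynamics. We measure these by the distance to a lattice, an idea from Littlewood–Offord theory [13]. The new step is to show that the trajectory crosses the resonances too quickly for them to change the winner.

Section II defines the model. Section III states and proves the theorem, and Sec. IV derives two consequences as solved problems. The probability estimates are proved in the supplementary material.

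## II. Statistical physics: patterns and overlaps

The memories $\xi^{(1)},\dots,\xi^{(P)}\in\{\pm1\}^N$ are independent and uniform. The thresholds vanish, $W_{ii}=0$, and $W_{ij}=N^{-1}\sum_\mu\xi_i^{(\mu)}\xi_j^{(\mu)}$ for $i\ne j$. Each update picks a neuron uniformly at random and sets $\sigma_i=\operatorname{sgn}h_i$, where $h_i=\sum_jW_{ij}\sigma_j$ and $\operatorname{sgn}0=1$. One Monte Carlo (MC) step consists of $N$ updates.

Put $\alpha=P/N$ and $x_i=(\xi_i^{(1)},\dots,\xi_i^{(P)})$. The overlap vector $m$, the fields, and the overlap vector $F$ of the field signs are
$$
m=\frac1N\sum_i\sigma_ix_i,\qquad h_i=x_i\cdot m-\alpha\sigma_i,\qquad F=\frac1N\sum_ix_i\operatorname{sgn}h_i. \tag{1}
$$
We write $\langle\cdot\rangle_N$ for the average over $x_1,\dots,x_N$ and $\langle\cdot\rangle$ for the uniform average over $x\in\{\pm1\}^P$. The norm $|\cdot|$ is Euclidean, powers of vectors are taken componentwise, and $Z$ is a standard normal variable.

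The input, or *cue*, is $\xi^{(1)}$ with each neuron flipped independently with probability $p\in[0,1/2]$. For $p=1/2$ it is a uniform state independent of the memories.

Let $g=\sqrt N\,m(0)$, and let $*$ be an index maximizing $|g_\mu|$. The Hamming distance to $\pm\xi^{(\mu)}$ is $N(1\mp m_\mu)/2$, so the memory or antimemory nearest to the cue is $\operatorname{sgn}(g_*)\,\xi^{(*)}$.

## III. Hopfield neural network: retrieval of the nearest memory

**Theorem.** *There is an absolute constant $C$ such that the following holds for all $N$, all $P\ge3$ and all $p\in[0,1/2]$. With probability at least*
$$
1-C(\ln P)^{14}\left(\frac{P^2}{\sqrt N}+\frac1{\sqrt P}\right), \tag{2}
$$
*exactly one of the $2P$ states $\pm\xi^{(\mu)}$ is nearest to the cue, and the network reaches it within $C(P/\ln P+\ln N)$ MC steps and stays there.*

*If $p=1/2$, $P\to\infty$ and $P\le N^{1/4}/(\ln N)^8$, then with probability tending to one the number of MC steps is*
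$$
\left(\frac34+o(1)\right)\frac{P}{\ln P}+O(\ln N). \tag{3}
$$

The probability is over the memories, the cue and the order of updates.

### A. Typical patterns and cues

Throughout, $c$ and $C$ denote positive absolute constants. Set
$$
\ell=\ln P,\quad \delta=\sqrt\alpha+P^{-2},\quad \beta=\ell\delta,\quad \varepsilon=\ell^6P\delta,\quad \eta=\varepsilon\sqrt P,\quad \kappa=\ell^{-2}.
$$
The error term in Eq. (2) is $C\ell^8\eta$. We may therefore assume that $P$ exceeds a large constant and that $\eta\le\ell^{-8}$. In particular, $N\ge P^4$, $P^{-2}\le\delta\le P^{-3/2}$ and $\eta\ge\ell^6/\sqrt P$.

Give each update the duration $\Delta t=-\ln(1-1/N)$, so that $t$ counts MC steps up to a factor $1+O(1/N)$. The mean change of $m$ in one update is $(F-m)/N$. We remove the update noise by defining
$$
\dot y=F-y,\qquad y(0)=m(0), \tag{4}
$$
where $F$ is evaluated along the actual trajectory. Let $s(t)=\min(1,\sqrt\alpha+t)$.

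**Lemma 1.** *Outside an event of probability $C\ell^2\eta$, the following statements hold.*

*(a) For every unit vector $e$, every $r\ge0$, every open or closed half-space $H$, and all numbers $|a_i|\le2$,*
$$
\langle(x\cdot e)^2\rangle_N\le2,\qquad \langle 1_{\{|x\cdot e|\ge r\}}\rangle_N\le4\exp(-r^2/2)+4\beta^2, \tag{5}
$$
$$
|\langle1_H\rangle_N-\langle1_H\rangle|+|\langle x1_H\rangle_N-\langle x1_H\rangle|\le C\beta, \tag{6}
$$
$$
\Big|\frac1N\sum_ia_ix_i\Big|\le\frac\ell N\sum_i|a_i|+\delta. \tag{7}
$$
*The analogue of Eq. (7) for $\langle\cdot\rangle$ also holds.*

*(b) For $t\le N$, we have $|m-y|+\alpha\le C\ell(\sqrt{\alpha s}+sP^{-2})$. Every run of $\lceil5N\ln N\rceil$ updates starting before time $N$ visits all neurons.*

*(c) The initial overlaps satisfy*
$$
\max_{\mu\ge2}|g_\mu|\le2\sqrt\ell,\qquad \Big|\sum_{\mu\ge2}g_\mu^2-P\Big|\le\frac P\ell,\qquad \sum_{\mu\ge2}g_\mu^6\le16P.
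$$
*Moreover, $g_*^2\ge1.8\ell$, at most $P^{0.4}$ indices have $g_\mu^2\ge1.4\ell$, and $g_\mu^{-2}\ge g_*^{-2}+8\eta$ for all $\mu\ne*$.*

*(d) Let $J=\{\mu\ge2:|g_\mu|\le2\}$ and $\zeta_\mu=g_\mu(1-\vartheta g_\mu^2)^{-1/2}$. For all $\vartheta\in[0,1/8]$ and $|a|+|b|\le P$,*
$$
\sum_{\mu\in J}\sin^2(a\zeta_\mu+b\zeta_\mu^3)\ge cP\min(a^2+b^2,1).
$$

From now on we assume (a)–(d) and argue deterministically for $t\le N$. Differential relations are understood almost everywhere.

### B. Hopfield dynamics in the space of overlaps

Define
$$
u=\frac y{|y|},\qquad \rho=\frac{|m-y|+\alpha}{|y|},\qquad \tau=\int_0^t\frac{dt'}{|y(t')|}.
$$
Equation (5) gives $|F|,|m|,|y|\le\sqrt2$, so $t\le\sqrt2\,\tau$. Together with $z\operatorname{sgn}h\ge|z|-2|z-h|$, it also gives
$$
F\cdot u\ge\langle|x\cdot u|\rangle_N-C\rho. \tag{8}
$$
By Eq. (6), the empirical average here is within $C\beta$ of $\langle|x\cdot u|\rangle$. The latter is at least $1/\sqrt3$, by Hölder's inequality and $\langle(x\cdot u)^4\rangle\le3$.

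Initially $|y|\ge\sqrt\alpha/2$. As long as $|y|\ge s/10$, part (b) makes $\rho$ small, so $F\cdot u\ge1/2$. Equation (4) then yields
$$
|y|\ge\tfrac12\left(\sqrt\alpha\,e^{-t}+1-e^{-t}\right)\ge s/6.
$$
By continuity this holds for all $t\le N$. Hence $\rho\le C\ell(\sqrt{\alpha/s}+P^{-2})$. Since $d\tau\le6\,dt/s$, the function $s$ has reached $\min(1,\alpha P^4)$ by $\tau=24\ell$. Therefore
$$
\rho\le C\ell\sqrt\delta\ \text{ always},\qquad \rho\le C\ell\delta\ \text{ for }\tau\ge24\ell. \tag{9}
$$

### C. Constructing the drift

Let $\phi(z)=\langle\cos(x\cdot z)\rangle=\prod_\mu\cos z_\mu$. Call $z$ *resonant* if $\operatorname{dist}(z,\pi\mathbb Z^P)\le\ell$. We separate the low frequencies from the resonant ones by defining
$$
G(u)=-\frac2\pi\int_0^{2\ell}(\nabla\phi)(ku)\,\frac{dk}k,\qquad
R(u)=\int_{2\ell}^{P^2}1_{\{ku\text{ resonant}\}}\,\frac{dk}k.
$$

**Lemma 2.** $\ |F-G(u)|\le C\ell^3(\rho+\delta)+C\ell R(u).$

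*Proof.* Let $\lambda=\ell(\rho+\delta)$ and $\chi(z)=\mathbb E\operatorname{sgn}(z+\lambda Z)$. Then $|\operatorname{sgn}z-\chi(z)|\le e^{-z^2/2\lambda^2}$. Put $q=\langle e^{-(x\cdot u)^2/2\lambda^2}\rangle$.

If $\operatorname{sgn}h_i\ne\operatorname{sgn}(x_i\cdot u)$, then either $|x_i\cdot(m-y)|>\ell|m-y|$ or $|x_i\cdot u|\le\lambda$. By Eqs. (5) and (6), at most a fraction $C(q+\beta)$ of the neurons are of this kind. Applying Eq. (7), then Eq. (6), and then Eq. (7) for the uniform average gives
$$
|F-\langle x\chi(x\cdot u)\rangle|\le C\ell(q+\beta).
$$
The Fourier representations of these quantities are
$$
\langle x\chi(x\cdot u)\rangle=-\frac2\pi\int_0^\infty(\nabla\phi)(ku)\,e^{-\lambda^2k^2/2}\frac{dk}k,
$$
$$
q=\sqrt{\frac2\pi}\,\lambda\int_0^\infty\phi(ku)\,e^{-\lambda^2k^2/2}\,dk.
$$

With $Q=\sum_\mu\sin^2z_\mu$, we have $|\phi|^2\le e^{-Q}$ and $|\nabla\phi|^2\le Qe^{1-Q}\le1$. At a nonresonant point, $Q\ge4\ell^2/\pi^2$. Thus the nonresonant $k\in[2\ell,P^2]$ contribute at most $\delta$ to either integral. So do the frequencies $k>P^2$, because $\lambda P^2\ge\ell$.

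The resonant $k\in[2\ell,P^2]$ contribute at most $R$, since $\lambda ke^{-\lambda^2k^2/2}\le1$. Finally, $[0,2\ell]$ contributes $G+O(\lambda^2\ell^2)$ to the first integral and $O(\lambda\ell)$ to the second. Adding these estimates proves the lemma. ∎

Suppose that $\|u\|_\infty\le2\kappa$ and $k\le2\ell$. Then $k|u_\mu|\le4/\ell$, and
$$
0\le e^{-k^2/2}-\phi(ku)\le Ck^4\kappa^2e^{-k^2/2}.
$$
Expanding the tangent in $-\partial_\mu\phi=\phi\tan z_\mu$ gives
$$
G_\mu(u)=Au_\mu+Bu_\mu^3+O(|u_\mu|^5). \tag{10}
$$
With $c_0=\sqrt{2/\pi}$, the coefficients are
$$
A=\frac2\pi\int_0^{2\ell}\phi(ku)\,dk=c_0+O(\kappa^2),\qquad
B=\frac2{3\pi}\int_0^{2\ell}k^2\phi(ku)\,dk=\frac{c_0}3+O(\kappa^2).
$$
They do not depend on $\mu$. The linear term rescales all overlaps equally, and the cubic term favors the largest.

### D. The race between memories

In this subsection and the next, assume $|u_*(0)|<\kappa$. Part (c) then gives $|g|^2=P(1+O(1/\ell))$. The numbers $\theta_\mu=|g|^2/g_\mu^2$ satisfy
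$$
\theta_*\le0.56P/\ell,\qquad \theta_\mu\ge\theta_*+7\eta P\quad(\mu\ne*). \tag{11}
$$

To remove the linear term, let $w=y/r$, where $r(0)=|y(0)|$ and $\dot r/r=A/|y|-1$. Then $u=w/|w|$ and $dw/d\tau=|w|(F-Au)$. Introduce the clock $d\theta=2B|w|^{-2}d\tau$, starting at zero, and denote $d/d\theta$ by a prime. Equation (10) becomes
$$
w_\mu'=\tfrac12w_\mu^3+O(|w_\mu|^5)+E_\mu,\qquad E=\frac{|w|^3}{2B}(F-G). \tag{12}
$$
Without the last two terms, $w_\mu$ would diverge at time $\theta_\mu$.

We follow Eq. (12) until the first time $\Theta$ at which one of four events occurs:

1. $\|w\|_\infty=\kappa$;
2. $\theta=0.6P/\ell$;
3. $|w|\notin(1/2,2)$;
4. $\int_0^\theta|E|=\varepsilon$.

Until then Eq. (10) applies, and $\theta$ and $\tau$ agree up to constant factors. We will show that only the first event can occur.

Consider an interval $[a,b]\subset[0,\Theta]$ on which $|w_\mu|\ge P^{-1/2}$. There $(\ln|w_\mu|)'\ge w_\mu^2/3-\sqrt P|E|$, so $\int_a^bw_\mu^2\le C\ell$. Integrating $(w_\mu^{-2})'=-1+O(w_\mu^2)-2E_\mu/w_\mu^3$ now gives
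$$
|w_\mu(b)^{-2}-w_\mu(a)^{-2}+b-a|\le C\ell+2P^{3/2}\varepsilon\le3\eta P. \tag{13}
$$

Thus $|w_*|$ never falls to $P^{-1/2}$, and $w_*$ keeps its sign. Moreover,
$$
|w_*^{-2}-(\theta_*-\theta)|\le3\eta P,\qquad \Theta\le\theta_*+3\eta P. \tag{14}
$$
This excludes event 2.

For $\mu\ne*$, we claim that
$$
w_\mu^{-2}\ge\min(P,\theta_\mu)-\theta_*-6\eta P\ge\eta P\ge\sqrt P. \tag{15}
$$
The first inequality is immediate if $|w_\mu|\le P^{-1/2}$. Otherwise, apply Eq. (13) from the last time at which $|w_\mu|=P^{-1/2}$, or from zero if there is none. The second inequality follows from Eq. (11).

If $g_\mu^2<1.4\ell$, then $\theta_\mu\ge0.7P/\ell$, whereas $\theta_*+6\eta P\le0.6P/\ell$. The first inequality in Eq. (15) then gives
$$
w_\mu^2\le C(1+g_\mu^2)/P. \tag{16}
$$
By the sixth-moment bound in (c), the cubic and quintic terms of these coordinates have norm at most $C/P$. Their total displacement is therefore at most $C/\ell+\varepsilon$. The remaining coordinates have norm at most $\kappa+P^{0.2}P^{-1/4}$ throughout. Hence
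$$
|w|=1+O(1/\ell), \tag{17}
$$
which excludes event 3.

### E. Crossing the resonances

To exclude event 4, we must bound $\int R$. We use only the coordinates in $J$ and compare them with the solution of the purely cubic equation,
$$
\bar w_\mu(\theta)=g_\mu\,(|g|^2-\theta g_\mu^2)^{-1/2},\qquad\mu\in J.
$$
By Eq. (16), the cubic term on $J$ is $C/P$-Lipschitz, and the quintic term has norm $O(P^{-2})$. Gronwall's inequality gives
$$
|w_J-\bar w|\le C(\varepsilon+1/P)\le C\varepsilon. \tag{18}
$$
Part (d), with $\vartheta=\theta/|g|^2$, shows that for $|a|+|b|\le P^{3/2}/2$,
$$
\operatorname{dist}(a\bar w+bP\bar w^3,\pi\mathbb Z^J)\ge c\min(|a|+|b|,\sqrt P). \tag{19}
$$

Call $(k,\theta)$ a *hit* if $\operatorname{dist}(kw_J(\theta),\pi\mathbb Z^J)\le\ell$. For $2\ell\le k\le\ell^2/2$, the lattice point nearest to $ku$ is the origin, so $ku$ is not resonant. Rescaling $k$ by $|w|$ gives
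$$
R\le\int_{\ell^2/4}^{2P^2}1_{\{(k,\theta)\text{ is a hit}\}}\,\frac{dk}k. \tag{20}
$$

*Hits at one time.* Let $L=c_1\sqrt P/\varepsilon$, with $c_1$ a small constant. Suppose that $(k,\theta)$ and $(\tilde k,\theta)$ are hits, and that $a=\tilde k-k$ satisfies $|a|\le L$. Then $aw_J$ is within $2\ell$ of the lattice. By Eq. (18), it differs from $a\bar w$ by at most half the right side of Eq. (19) with $b=0$. Hence $|a|\le C\ell$.

Since $k=0$ is a hit, there are none in $(C\ell,L]$. In each interval $[jL,(j+1)L]$, the hits have measure at most $C\ell$. Therefore
$$
R\le\sum_{j=1}^{2P^2}\frac{C\ell}{jL}\le\frac{C\ell^2\eta}P. \tag{21}
$$

This bound is too weak to exclude event 4, but it determines the velocity. Put $\omega=\ell^3\eta\le\ell^{-5}$, and call a time *late* if $\tau\ge24\ell$. At late times, Lemma 2 and Eqs. (9) and (21) give $|E|\le C\omega/P$. We also have $|w_J^3-\bar w^3|\le C\varepsilon/P$ and $|(\bar w^3)'|\le CP^{-2}$. Thus, for late times with $|\tilde\theta-\theta|\le\sqrt P$,
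$$
\Big|w_J(\tilde\theta)-w_J(\theta)-\tfrac12(\tilde\theta-\theta)\,\bar w(\theta)^3\Big|\le C\omega\,\frac{|\tilde\theta-\theta|}P. \tag{22}
$$

*Hits at two times.* Having fixed $c_1$, let $L'=c_2\sqrt P/\omega$, with $c_2$ a sufficiently small constant. For $j\ge1$, divide the late part of the strip $jL\le k\le(j+1)L$ into boxes of duration at most
$$
D_j=\frac{PL'}{jL}\le\sqrt P.
$$
At most $2P/D_j$ boxes are needed.

For two hits $(k,\theta)$ and $(\tilde k,\tilde\theta)$ in one box, put
$$
a=\tilde k-k,\qquad b=\frac{\tilde k(\tilde\theta-\theta)}{2P}.
$$
Then $|a|\le L$ and $|b|\le L'$, which is within the range of Eq. (19). The vector $\tilde kw_J(\tilde\theta)-kw_J(\theta)$ is within $2\ell$ of the lattice. By Eqs. (18) and (22), it differs from $a\bar w(\theta)+bP\bar w(\theta)^3$ by at most $C(\varepsilon|a|+\omega|b|)$. For small $c_1$ and $c_2$, this is at most half the right side of Eq. (19). Hence $|a|+|b|\le C\ell$.

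The hits in one box consequently have area at most $C\ell^2P/(jL)$, and those in one strip have area at most $C\ell^2P/L'$. Equation (20) yields
$$
\int_{\rm late}R\,d\theta\le\sum_{j=1}^{2P^2}\frac{C\ell^2P}{jLL'}\le C\ell^3\varepsilon\omega. \tag{23}
$$

The times that are not late occupy a $\theta$-interval of length at most $C\ell$. Combining Lemma 2 with Eqs. (9), (21) and (23), and using $\sqrt\delta\le P\delta$, we obtain
$$
\int_0^\Theta|E|\le C\ell\Big(\ell^4\sqrt\delta+\frac\omega P\Big)+C\ell^3P\delta+C\ell^4\varepsilon\omega\le\frac{C\varepsilon}\ell<\varepsilon.
$$
This excludes event 4. By Eq. (15), the race ends with $|w_*|=\kappa$ and $|w_\mu|\le P^{-1/4}$ for all other $\mu$.

### F. Pattern retrieval

Replacing $\xi^{(*)}$ by its negative changes no weight, so assume $y_*>0$. Let $y_\perp$ denote the other coordinates, and put
$$
z=y_*/|y_\perp|,\qquad v=y_\perp/|y_\perp|.
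$$
At the end of the race,
$$
z\ge\kappa/2,\qquad \|v\|_\infty\le3P^{-1/4}. \tag{24}
$$
If instead $|u_*(0)|\ge\kappa$, part (c) shows that $*=1$ and that Eq. (24) holds at time zero. In either case, let $v_1$ be the value of $v$ at that moment.

*Growth to a large constant $K$.* Here constants may depend on $K$, which is fixed in the next step. Put $d=P^{-1/12}$, and suppose that $z\le K$ and $|v-v_1|\le d$. Define
$$
\Gamma(y)=\mathbb E\,\big|y_*+|y_\perp|Z\big|.
$$
Its Hessian is bounded near $u$, and
$$
\nabla\Gamma(u)=\big(\operatorname{erf}(z/\sqrt2),\ c_0e^{-z^2/2}\,v\big).
$$

The $L^1$ Berry–Esseen theorem [14] states that for every 1-Lipschitz $f$ and every nonzero vector $a$,
$$
|\langle f(x\cdot a)\rangle-\mathbb Ef(|a|Z)|\le C\|a\|_3^3/|a|^2.
$$
If $|\tilde u-u|\le d^{3/2}$, then $\|\tilde u_\perp\|_3\le\|v_1\|_3+2d\le Cd$. With Eq. (6), this gives $\langle|x\cdot\tilde u|\rangle_N=\Gamma(\tilde u)+O(d^3)$.

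By definition, $F\cdot\tilde u\le\langle|x\cdot\tilde u|\rangle_N$. Subtracting Eq. (8), we find
$$
F\cdot(\tilde u-u)\le\Gamma(\tilde u)-\Gamma(u)+Cd^3\le\nabla\Gamma(u)\cdot(\tilde u-u)+Cd^3.
$$
The direction of $\tilde u-u$ is arbitrary, so $|F-\nabla\Gamma(u)|\le Cd^{3/2}=CP^{-1/8}$. Equation (4) now gives
$$
\Big|\frac{dv}{d\tau}\Big|\le CP^{-1/8},\qquad
\frac{dz}{d\tau}=\sqrt{1+z^2}\left(c_0\int_0^zr^2e^{-r^2/2}\,dr+O(P^{-1/8})\right).
$$
Since $\kappa^3\gg P^{-1/8}$, we have $dz/d\tau\ge cz^3$. Thus $z$ reaches $K$ within $\tau$-time $C\ell^4$. During this time $v$ moves by at most $C\ell^4P^{-1/8}<d$, so the assumption on $v$ remains valid.

*Exact convergence.* Let $j=|y_\perp|/y_*\le1/K$. The field $h_i$ can disagree with $\xi_i^{(*)}$ only if
$$
|x_{i\perp}\cdot m_\perp|\ge m_*-\alpha. \tag{25}
$$
Also, $|m_\perp|/(m_*-\alpha)\le2(j+\rho)$. By Eq. (5), the fraction of neurons satisfying Eq. (25) is at most $C(j+\rho)^4+4\beta^2$. The Cauchy–Schwarz inequality and Eq. (6) then give
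$$
|F-e_*|\le C(j^2+\rho+\beta),
$$
where $e_*$ is the coordinate vector and $C$ does not depend on $K\ge2$. For a sufficiently large absolute $K$,
$$
\frac{dj}{d\tau}\le\frac{|F_\perp|-jF_*}{u_*}\le-\frac j2+C\ell\sqrt\delta.
$$

After a further $\tau$-time $2\ell$, and until $t=N$, we therefore have $j+\rho\le C\ell P^{-3/4}$. Since $|x_i|=\sqrt P$, Eq. (25) then holds for no neuron. Every update copies the corresponding entry of $\xi^{(*)}$.

By (b), the state equals $\xi^{(*)}$ after $O(\ln N)$ more MC steps. All fields agree with it, so it is a fixed point. The total time is at most $C(P/\ell+\ln N)<N$. This proves the first part of the theorem.

### G. Retrieval time

For $p=1/2$, Hoeffding's inequality and the Berry–Esseen theorem give $g_*^2/(2\ell)\to1$ in probability. Hence $|u_*(0)|<\kappa$ with probability tending to one, and Eq. (14) gives
$$
\Theta=\theta_*-\kappa^{-2}+O(\eta P)=(1+o(1))\frac P{2\ell}.
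$$
During the race, $d\theta/d\tau=2c_0/3+o(1)$ by Eq. (17). Lemma 2 and Eqs. (9), (10) and (21) give $u\cdot F=c_0+o(1)$.

Integrating $d\ln|y|/d\tau=u\cdot F-|y|$ shows that the race lasts
$$
t=\int u\cdot F\,d\tau-\ln\frac{|y(t)|}{|y(0)|}=\left(\frac32+o(1)\right)\Theta+O(\ln N).
$$
The network is at no memory during the race, since $\|m\|_\infty\le\sqrt2\,(2\kappa+\rho)<1$. The steps in Sec. III F take only $O(\ell^4+\ln N)$ more time. This proves Eq. (3). ∎

## IV. Example problems

In both problems, $P\to\infty$ and $P\le N^{1/4}/(\ln N)^8$.

• *Problem 1.* What fraction of the state space leads to a spurious memory?

Take $p=1/2$, and let $e_N\to0$ be the error term in Eq. (2). The probability of ending in any spurious state is at most $e_N$. By Markov's inequality, for all but a fraction $\sqrt{e_N}$ of the trained networks, a random start ends at its nearest memory or antimemory with probability at least $1-\sqrt{e_N}$. The spurious states outnumber the memories exponentially, yet their basins have vanishing total volume.

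• *Problem 2.* At what fraction of flipped neurons does retrieval fail?

Write $1-2p=\gamma\sqrt{2\ln P/N}$ with $\gamma>0$ fixed. In probability, $g_1/\sqrt{2\ell}\to\gamma$, while both $\max_{\mu\ge2}g_\mu$ and $\max_{\mu\ge2}|g_\mu|$ are $(1+o(1))\sqrt{2\ell}$. By the theorem, the probability of retrieving $\xi^{(1)}$ tends to one for $\gamma>1$ and to zero for $\gamma<1$. The critical fraction is therefore
$$
p_c=\frac12-(1+o(1))\sqrt{\frac{\ln P}{2N}}.
$$
This threshold is optimal. If the corrupted memory is chosen uniformly, the best possible decoder selects the largest $g_\mu$, and it also fails for $\gamma<1$.

## V. Concluding remarks

For the loads considered here, the unmodified Hopfield network almost always gives the same answer as an exhaustive search of its memories and antimemories. It needs neither thermal noise nor a modified learning rule to avoid spurious states. When $P/\ln P\gg\ln N$, a random input takes about $3NP/(4\ln P)$ updates, many more than the informal $O(N)$ estimate.

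The theorem concerns random asynchronous updates. Its constants and logarithmic powers are not optimized, so it gives no useful bound for small networks.

We do not claim that the exponent $1/4$ is sharp. The cubic drift has norm of order $1/P$ and the sampling error has norm of order $\sqrt{P/N}$, which suggests heuristically a change of behavior near $P=N^{1/3}$. Our proof allows the whole error to fall on one overlap, and going further would require showing that it is spread among many.

## Supplementary material: proof of Lemma 1

### 1. Patterns

We use the Vapnik–Chervonenkis relative deviation inequalities [15]. If a class of sets cuts any $2N$ points in at most $S$ ways, then with probability at least $1-2e^{-P}$, every set $U$ in the class satisfies
$$
|\langle1_U\rangle_N-\langle1_U\rangle|\le b\sqrt{\langle1_U\rangle}+b^2,\qquad b^2=\frac{4(\ln4S+P)}N.
$$
For intersections of at most two half-spaces, Sauer's lemma gives
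$$
b^2\le C\alpha\ln(1/\alpha)\le C\ell\delta^2\le\beta^2.
$$

Hoeffding's inequality gives $\langle1_{\{x\cdot e\ge r\}}\rangle\le\exp(-r^2/2)$. Hence the two frequencies of $H\cap\{\pm x\cdot e\ge r\}$ differ by at most $\beta\exp(-r^2/4)+\beta^2$, and the same holds with $H$ omitted. This proves the tail bound in Eq. (5). Integrating over $0\le r\le\sqrt P$, with weights $2r$ and $1$, proves the moment bounds in Eqs. (5) and (6).

For Eq. (7), project on a unit vector $e$ and split the sum at $|x_i\cdot e|=\ell$. The larger terms contribute at most
$$
2\sqrt P\,\big(4\exp(-\ell^2/2)+4\beta^2\big)\le\delta.
$$
The same argument applies to $\langle\cdot\rangle$.

### 2. Update noise

The overlaps after successive updates satisfy $m_{n+1}=m_n+(F_n-m_n)/N+M_n$, where $M_n$ is a martingale difference with components bounded by $4/N$. Thus
$$
m_n-y(n\Delta t)=\sum_{j<n}e^{-(n-1-j)\Delta t}M_j.
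$$

Divide $[0,N]$ into blocks on which $s$ doubles, followed by blocks of length at most one. Consider a block on which $s$ is comparable to $s_0$, and apply the maximal Azuma inequality to the martingale $e^{n\Delta t}(m_n-y(n\Delta t))$. It shows that a given component of $m-y$ exceeds $\lambda\sqrt{s_0/N}$ in absolute value, at some update in the block, with probability at most $2e^{-c\lambda^2}$.

Take $\lambda=\ell(1+P^{-2}\sqrt{s_0/\alpha})$. After $O(\ell)$ doubling blocks, $\lambda$ grows geometrically, so these blocks contribute failure probability at most $C\ell Pe^{-c\ell^2}$. The remaining blocks contribute at most $CNPe^{-c\ell^2(1+N/P^5)}$. Both quantities are less than $1/P$. Between updates, $y$ moves by at most $C\sqrt P/N\le\alpha$. This proves the first claim of (b).

A run of $\lceil5N\ln N\rceil$ updates misses some neuron with probability at most $N^{-4}$. There are at most $N^2+1$ starting points, which proves the second claim.

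### 3. Initial overlaps

The $g_\mu$ are independent. For $\mu\ge2$, each is a normalized sum of $N$ uniform signs. By the Berry–Esseen theorem, its distribution function is within $C/\sqrt N\le CP^{-2}$ of the normal one.

Hoeffding's inequality bounds the maximum, and Chebyshev's inequality bounds the two sums. The number of indices with $g_\mu^2\ge1.4\ell$ has mean and variance $O(P^{0.3})$, so Chebyshev's inequality bounds it as well. Each $\mu\ge2$ has $g_\mu^2\ge1.8\ell$ with probability at least $cP^{-0.9}/\sqrt\ell$, which gives the lower bound on $g_*^2$. The total failure probability is $O(P^{-1/2})$.

For the gap, let $\Delta=108\,\eta\ell^{3/2}$ and $Y_\mu=\max_{\nu\ne\mu}|g_\nu|$. Suppose that the two largest absolute overlaps differ by less than $\Delta$. One of them has an index $\mu\ge2$. For this index, $\big||g_\mu|-Y_\mu\big|<\Delta$ and $Y_\mu\le3\sqrt\ell$.

For $0\le z\le3\sqrt\ell$, the Gaussian Mills ratio and the Berry–Esseen theorem give
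$$
\Pr\big(\big||g_\mu|-z\big|<\Delta\big)\le C\sqrt\ell\,\Delta\,\Pr(|g_\mu|>z)+C/\sqrt N.
$$
Condition on $Y_\mu$ and sum over $\mu$. The events $|g_\mu|>Y_\mu$ are disjoint, so the total probability is at most
$$
C\sqrt\ell\,\Delta+CP/\sqrt N\le C\ell^2\eta.
$$
Outside this event the gap is at least $\Delta$. The second largest absolute overlap is at most $2\sqrt\ell$, so
$$
g_\mu^{-2}-g_*^{-2}\ge\frac{2\Delta}{(3\sqrt\ell)^3}=8\eta\qquad(\mu\ne*).
$$
This proves (c).

### 4. Absence of lattice structure

Let $I(a,b)=\int_{-1}^1\sin^2(a\zeta+b\zeta^3)\,d\zeta$. This function is continuous and is positive away from the origin. Near the origin it is comparable to $a^2+b^2$, and at infinity it tends to one by van der Corput's lemma. Hence $I\ge c\min(a^2+b^2,1)$.

With $\zeta(z)=z(1-\vartheta z^2)^{-1/2}$, define
$$
\psi(z)=\frac{\sin^2(a\zeta(z)+b\zeta(z)^3)}{\min(a^2+b^2,1)}\quad\text{for }|z|\le2,
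$$
and $\psi=0$ otherwise. Uniformly in $\vartheta\le1/8$, the image of the normal law on $[-2,2]$ under $\zeta$ has density at least $c$ on $[-1,1]$. Thus $\mathbb E\psi(Z)\ge c$.

The function $\psi$ is bounded by $C$ and has total variation at most $CP$. Integration by parts and the Berry–Esseen theorem give $|\mathbb E\psi(g_\mu)-\mathbb E\psi(Z)|\le CP/\sqrt N\le C/P$. By Hoeffding's inequality, $\sum_{\mu\ge2}\psi(g_\mu)\ge cP$ with probability at least $1-e^{-cP}$.

Finally, $\psi$ is $CP$-Lipschitz in $\vartheta$ and in the polar coordinates of $(a,b)$. A union bound over a net of $P^C$ parameter values proves (d). ∎
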